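\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmspine}{Theorem \ref{thm:spine}}
\newtheorem*{thmhigh}{Theorem \ref{thm:high}}
\newtheorem*{thmfour}{Theorem \ref{thm:four}}
\newtheorem*{thmfamily}{Theorem \ref{thm:family}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\mathrm{tr}}

\title{Additivity and finiteness of the regular genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

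\begin{document}

\begin{abstract}
The regular genus extends the Heegaard genus to closed PL manifolds of any dimension. Ferri and Gagliardi conjectured in 1982 that it is additive under connected sum. Treating the surface of a crystallization as the central surface of a multisection, we prove that in dimension $n\geq4$ the regular genus bounds the size of a codimension--$2$ spine. We disprove the conjecture in all these dimensions. Further, we show that infinitely many simply connected $4$--manifolds have the same regular genus.
\end{abstract}

\maketitle

\section{Introduction}

The Heegaard genus has been extended to higher dimensions in two ways. Gagliardi's \emph{regular genus} $\G(M)$ is the least genus of a surface carrying a crystallization of $M$ \cite{Ga}. The \emph{multisection genus} of Ben Aribi, Courte, Golla and Moussard is the least genus of the central surface of a suitable decomposition of $M$ into $1$--handlebodies \cite{BCGM}. It equals the trisection genus of Gay and Kirby \cite{GK} in dimension $4$, and Courte, Moussard, Ren and Zhou have shown that it is defined in every dimension \cite{CMRZ}.

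Two basic problems on the regular genus have remained open from dimension $4$ on; see the survey \cite{CCG}. The first is the conjecture of Ferri and Gagliardi \cite{FG} that
\[\G(M\#N)=\G(M)+\G(N).\]
The inequality $\leq$ always holds, and equality in dimension $3$ is Haken's theorem. The second problem asks whether $\G$ is finite-to-one, which lens spaces rule out in dimension $3$. The known general lower bounds are $\G(M)\geq\operatorname{rk}\pi_1(M)$ \cite{BM} and, in dimension $4$, $\G(M)\geq2\chi(M)+5\operatorname{rk}\pi_1(M)-4$ \cite{BC}. They prove additivity for the manifolds which attain them. Since they are themselves additive, they cannot detect a failure of the conjecture.

The idea we take from \cite{BCGM} is to study a manifold through a family of $1$--handlebodies, indexed by subsets and all controlled by one central surface. We attach to the surface of a crystallization a family of graphs, indexed by sets of colours, which play the role of the spines of these handlebodies. Comparing them gives a lower bound of a new kind. Unless otherwise stated, manifolds are closed, connected, orientable and PL.

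\begin{thmspine}
Let $n\geq4$. An $n$--manifold of regular genus $\rho$ is the union, along their boundaries, of a $1$--handlebody of genus at most $\rho$ and a regular neighborhood of a complex of dimension at most $n-2$ with at most $1+2^{2n-3}\rho$ simplices.
\end{thmspine}

In particular, only finitely many fundamental groups occur for given $n\geq4$ and $\rho$. Finiteness properties of this type allow us to disprove the Ferri--Gagliardi conjecture in all the dimensions where it was open. In fact, a connected sum with a fixed manifold can lower the regular genus by an arbitrarily large amount.

\begin{thmhigh}
For $n\geq5$, there are smooth $n$--manifolds $N_i$, of unbounded regular genus, such that the manifolds $N_i\#2(S^2\times S^{n-2})$ are all diffeomorphic.
\end{thmhigh}

\begin{thmfour}
There are smooth $4$--manifolds $M_j$, of unbounded regular genus, such that the manifolds $M_j\#\CP^2$ are all diffeomorphic.
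\end{thmfour}

\begin{question}
The manifolds $M_j$ have infinite fundamental group. Is the regular genus additive on simply connected $4$--manifolds? By Wall's stabilization theorem, this special case would still imply the smooth $4$--dimensional Poincar\'e conjecture.
\end{question}

In the other direction, we turn certain trisections into coloured graphs whose genus does not depend on the trisection diagram. This answers the second problem in dimension $4$. A negative answer was previously known for manifolds with boundary, where the disk bundles over $S^2$ have bounded genus \cite{CC1}.

\begin{thmfamily}
There are infinitely many simply connected $4$--manifolds, pairwise homeomorphic but not PL homeomorphic, with the same regular genus.
\end{thmfamily}

\begin{question}
Is the regular genus finite-to-one in dimension $n\geq5$?
\end{question}

\subsection*{Plan of the paper}
Section~\ref{sec:gems} recalls the definitions. Section~\ref{sec:spines} contains the proof of Theorem~\ref{thm:spine} and its first consequences. Additivity is treated in Section~\ref{sec:high} for $n\geq5$ and in Section~\ref{sec:four} for $n=4$. In Section~\ref{sec:trisections} we build coloured graphs from trisections, and in Section~\ref{sec:family} we deduce Theorem~\ref{thm:family}.

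\section{Crystallizations}
\label{sec:gems}

We refer to \cite{FGG} for the general theory. The \emph{colours} are the elements of $\Z/(n+1)$, and two colours are \emph{consecutive} if they differ by $1$. By a \emph{complex} we mean a finite $\Delta$--complex, so that there are finitely many complexes with a given number of simplices. Smooth manifolds carry their underlying PL structure.

\begin{definition}
A \emph{coloured graph} is a finite connected graph $\Gamma$ without loops, with coloured edges, such that each vertex meets exactly one edge of each colour. Take an $n$--simplex for each vertex of $\Gamma$, with its vertices labelled by the colours. For each edge of colour $c$, glue the two corresponding simplices along their facets opposite to $c$. We denote the resulting complex by $K=K(\Gamma)$. If $K$ is PL homeomorphic to $M$, then $\Gamma$ is a \emph{gem} of $M$. It is a \emph{crystallization} if moreover $K$ has only one vertex of each colour.
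\end{definition}

Let $U$ be a non-empty set of colours. A \emph{$U$--simplex} is a simplex of $K$ whose set of colours is $U$, and $f_U$ is the number of $U$--simplices. They correspond bijectively to the components of the graph obtained from $\Gamma$ by deleting the edges with colours in $U$. We write $K_U$ for the subcomplex formed by the simplices whose colours lie in $U$.

\begin{definition}
The \emph{surface} $\Sigma(\Gamma)$ of a gem is obtained by attaching a disk to each cycle of $\Gamma$ which alternates between two consecutive colours. It is closed and orientable, and its genus is the \emph{genus} of $\Gamma$. The \emph{regular genus} $\G(M)$ is the least genus of a gem of $M$.
\end{definition}

Every manifold has a gem. Cancelling $1$--dipoles turns a gem into a crystallization of the same manifold with the same genus, so $\G(M)$ is attained by a crystallization \cite{FG,FGG}. The following count is a form of the one used in \cite{BC}.

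\begin{lemma}\label{lem:count}
Let $\Gamma$ be a gem of a $4$--manifold $M$. Let $v$ be the number of vertices of $K$, and $e$ the number of edges of $K$ whose two colours are not consecutive. Then the genus of $\Gamma$ is $1+2\chi(M)+e-2v$.
\end{lemma}
\begin{proof}
The complex $K$ has $2p$ simplices of dimension $4$ and $5p$ of dimension $3$, for some $p$. Let $t$ be the number of triangles with colours of the form $\{i,i+1,i+2\}$. Let $t'$ and $e'$ be the numbers of remaining triangles and edges. The link of each edge is a $2$--sphere, so $2f_{\{i,j\}}=\sum_{k\neq i,j}f_{\{i,j,k\}}-p$. Summing over the two kinds of pairs gives
\[2e=t+2t'-5p,\qquad 2e'=2t+t'-5p.\]
We also have $\chi(M)=v-e-e'+t+t'-3p$ and $\chi(\Sigma(\Gamma))=t-3p$. Eliminating $e'$, $t$ and $t'$ yields $\chi(\Sigma(\Gamma))=4v-4\chi(M)-2e$.
\end{proof}

To construct gems, we use the dual picture, which has the same local model as a multisection.

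\begin{definition}
A \emph{ball decomposition} of $M$ is a cover by codimension--$0$ submanifolds $B_0,\dots,B_n$ such that:
\begin{itemize}
\item near each point, it is the product of a Euclidean space with the standard decomposition of a simplex \cite[Section~2]{BCGM}, the pieces having distinct colours,
\item for each non-empty $U$, every component of $B_U=\bigcap_{i\in U}B_i$ is a PL ball.
\end{itemize}
The components of the $B_U$ are called \emph{strata}.
\end{definition}

\begin{lemma}\label{lem:dual}
A ball decomposition of $M$ determines a gem of $M$ whose $U$--simplices correspond to the components of $B_U$.
\end{lemma}
\begin{proof}
The strata form a regular PL cell complex. By the local model, the strata containing a given component of $B_U$ correspond to the non-empty subsets of $U$. Hence the opposite of the face poset is the face poset of a complex with coloured vertices. This complex has the same barycentric subdivision as the cell complex, so it is PL homeomorphic to $M$. Since links of simplices of codimension at least $2$ are connected, it equals $K(\Gamma)$, where $\Gamma$ is its dual graph.
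\end{proof}

\section{Spines}
\label{sec:spines}

In a multisection, the fundamental group of the central surface surjects onto that of each piece, and this bounds the genus of the pieces. We first prove the analogue for a gem $\Gamma$ of genus $\rho$.

\begin{definition}
Two disjoint non-empty sets of colours $U$ and $V$ are \emph{separated} if no colour of $U$ is consecutive to a colour of $V$. In this case, $\Theta(U,V)$ is the bipartite graph whose vertices are the $U$--simplices and the $V$--simplices of $K$. It has one edge for each $(U\cup V)$--simplex, joining the two corresponding faces.
\end{definition}

\begin{lemma}\label{lem:graphs}
The graph $\Theta=\Theta(U,V)$ is connected, and there is a map $\Sigma(\Gamma)\to\Theta$ which is surjective on fundamental groups. In particular $b_1(\Theta)\leq\rho$.
\end{lemma}
\begin{proof}
The \emph{star} of a vertex of $\Theta$ is the union of the half-edges issuing from it; it is a tree. We define a map $h$ as follows. A vertex of $\Gamma$ is an $n$--simplex of $K$, and we send it to the midpoint of the edge given by its $(U\cup V)$--face. On an edge of $\Gamma$ whose colour is outside $U\cup V$, the map $h$ is constant. If the colour is in $U$, the two $n$--simplices have the same $V$--face, and we send the edge to the path of two half-edges through this vertex of $\Theta$. Colours in $V$ are treated symmetrically.

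The two colours of a disk of $\Sigma(\Gamma)$ are consecutive, so they both avoid $U$ or both avoid $V$. The boundary of the disk is therefore sent into a single star, and $h$ extends over $\Sigma(\Gamma)$.

Every midpoint is the image of a vertex of $\Gamma$, so $\Theta$ is connected. Let $\sigma$ be a vertex of $\Theta$, say a $V$--simplex. Any two vertices of $\Gamma$ with $V$--face $\sigma$ are joined by a path avoiding the colours of $V$, and $h$ sends this path into the star of $\sigma$. A loop in $\Theta$ based at a midpoint is a concatenation of paths between midpoints, each lying in a star. It is thus homotopic to the image of a loop in $\Gamma$.

Consequently $h^*\colon H^1(\Theta;\Q)\to H^1(\Sigma(\Gamma);\Q)$ is injective. Its image is isotropic for the cup product, so it has dimension at most $\rho$.
\end{proof}

\begin{remark}
Special cases of this inequality are classical consequences of Euler characteristic identities. When $U$ and $V$ are singletons, it gives the bound $\G(M)\geq\operatorname{rk}\pi_1(M)$. We will use it for all $V$ at once, with $U=\{0\}$. For other links between gems and trisections, see \cite{ST,CC3}.
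\end{remark}

\begin{theorem}\label{thm:spine}
Let $n\geq4$. An $n$--manifold of regular genus $\rho$ is the union, along their boundaries, of a $1$--handlebody of genus at most $\rho$ and a regular neighborhood of a complex of dimension at most $n-2$ with at most $1+2^{2n-3}\rho$ simplices.
\end{theorem}
\begin{proof}
Take a crystallization of genus $\rho$. Set $J=\{2,\dots,n-1\}$ and $T=J\cup\{0\}$. Each $n$--simplex is the join of its $T$--face and its $\{1,n\}$--face. So the manifold is the union of regular neighborhoods of $K_T$ and $K_{\{1,n\}}$. The latter complex is the graph $\Theta(\{1\},\{n\})$, and by Lemma~\ref{lem:graphs} its neighborhood is a $1$--handlebody of genus at most $\rho$. It remains to collapse $K_T$ onto a small subcomplex.

Let $v_0$ be the vertex of colour $0$. For a simplex $\sigma$ of $K_J$, let $\mu(\sigma)\geq1$ be the number of simplices containing $v_0$ whose face opposite to $v_0$ is $\sigma$. A non-empty subset $V$ of $J$ is separated from $\{0\}$, and the graph $\Theta(\{0\},V)$ has $1+f_V$ vertices and $f_{V\cup\{0\}}$ edges. Lemma~\ref{lem:graphs} gives $f_{V\cup\{0\}}-f_V\leq\rho$. Summing over $V$, we get
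\[E:=\sum_{\sigma\in K_J}\big(\mu(\sigma)-1\big)\leq2^{n-2}\rho.\]
Let $L\subset K_J$ be the subcomplex generated by the simplices with $\mu(\sigma)\geq2$. It has at most $(2^{n-2}-1)E$ simplices. Let $S$ be the subcomplex formed by $v_0$, by $L$, and by the simplices containing $v_0$ whose opposite face lies in $L$. Its number of simplices is at most
\[1+2(2^{n-2}-1)E+E\leq1+2^{2n-3}\rho.\]

The simplices of $K_T$ outside $S$ come in pairs $(\sigma,\hat\sigma)$. Here $\sigma$ is in $K_J$ but not in $L$, and $\hat\sigma$ is the unique simplex containing $v_0$ with opposite face $\sigma$. Remove these pairs in order of decreasing dimension. Apart from $\hat\sigma$, a simplex of $K_T$ properly containing $\sigma$ is either some $\tau\supsetneq\sigma$ in $K_J$, or contains $v_0$ and has such a $\tau$ as its opposite face. As $L$ is a subcomplex, $\tau$ is not in $L$. So this simplex is $\tau$ or $\hat\tau$, and it has already been removed. Each removal is thus an elementary collapse, and $K_T$ collapses onto $S$.
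\end{proof}

\begin{corollary}\label{cor:finite}
Fix $n\geq4$ and $\rho$. The $n$--manifolds $M$ with $\G(M)\leq\rho$ have finitely many fundamental groups, and finitely many Postnikov $(n-3)$--types. They satisfy
\[\log_3|\operatorname{Tors}H_1(M;\Z)|\leq2^{2n-3}\rho.\]
\end{corollary}
\begin{proof}
The complex $S$ is homotopy equivalent to the complement of a graph in $M$. By general position, the inclusion $S\subset M$ induces isomorphisms on $\pi_i$ for $i\leq n-3$. There are finitely many possibilities for $S$. Finally, the order of the torsion of $H_1(S;\Z)$ divides a non-zero minor of the second boundary matrix. The columns of this matrix have norm $\sqrt3$, and Hadamard's inequality gives the bound.
\end{proof}

\begin{example}\label{ex:spun}
The spun lens spaces have trisection genus $3$ and fundamental group $\Z/p$ \cite{Me}. Their regular genus grows at least like $\log p$. So the regular genus admits no upper bound in terms of the trisection genus.
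\end{example}

In dimension $4$ we will also need to control the top cells, which we do after passing to a quotient.

\begin{proposition}\label{prop:quotient}
For $n\geq4$ and $\rho\geq0$, there is a finite set of complexes with the following property. Every $n$--manifold $M$ with $\G(M)\leq\rho$ has a map to one of them which induces an isomorphism of fundamental groups.
\end{proposition}
\begin{proof}
Take a crystallization of genus at most $\rho$. If the colours $i$ and $j$ are not consecutive, the graph $\Theta(\{i\},\{j\})$ has two vertices, so $K$ has at most $\rho+1$ edges with these colours. Since $n\geq4$, the colour $i+3$ is consecutive neither to $i$ nor to $i+1$. Every $\{i,i+1\}$--edge lies in an $\{i,i+1,i+3\}$--triangle, so it is homotopic relative to its endpoints to a product of two edges of the previous kind. Thus, for any pair of colours, the edges of $K$ with these colours fall into at most $(\rho+1)^2$ homotopy classes.

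Identify two simplices of $K$ when they have the same colours and their corresponding edges are homotopic in $M$ relative to their endpoints. This relation is compatible with taking faces. The quotient is a complex $Z$ with at most $2^{n+1}(\rho+1)^{n(n+1)}$ simplices. The map $K\to Z$ is bijective on vertices and surjective on edges, hence surjective on $\pi_1$. Sending each edge of $Z$ to its homotopy class in $M$ respects the relations given by the triangles. This defines a left inverse on $\pi_1$.
\end{proof}

\section{Connected sums in higher dimensions}
\label{sec:high}

\begin{theorem}\label{thm:high}
For $n\geq5$, there are smooth $n$--manifolds $N_i$, of unbounded regular genus, such that the manifolds $N_i\#2(S^2\times S^{n-2})$ are all diffeomorphic.
\end{theorem}

We use a failure of cancellation for $2$--complexes. It rests on the stably free modules of Berridge and Dunwoody \cite{BD}; see also Lustig \cite{Lu}.

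\begin{theorem}[Harlander--Jensen \cite{HJ}]\label{thm:HJ}
For $i\geq0$, let $Y_i$ be the $2$--complex of the presentation
\[P_i=\langle\,x,y,\bar x,\bar y\mid x^2=y^3,\ \bar x^2=\bar y^3,\ x^{2i+1}=\bar x^{2i+1},\ y^{3i+1}=\bar y^{3i+1}\,\rangle\]
of the trefoil group. The complexes $Y_i$ represent infinitely many homotopy types.
\end{theorem}

Recall two facts on circles in an oriented smooth manifold of dimension $n\geq4$. Homotopic links of circles are isotopic. Each circle has two framings, and a given spin structure extends over the trace of the surgery for exactly one of them, which we call the \emph{spin framing}.

Given a finite presentation $P$, take an $(n+1)$--dimensional $1$--handlebody with one $1$--handle for each generator, and fix a spin structure on it. Attach $2$--handles along the relators with the spin framings. Call the result $W(P)$, and its boundary $N(P)$. Dually, $W(P)$ is built on $N(P)$ with handles of index at least $n-1$, so the inclusion $N(P)\subset W(P)$ is $(n-2)$--connected. If we add to $P$ a consequence of its relators, the new circle is null-homotopic in $N(P)$, hence unknotted in a ball. So $N(P)$ changes by a connected sum with $S^2\times S^{n-2}$.

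\begin{proof}[Proof of Theorem~\ref{thm:high}]
Set $N_i=N(P_i)$. In the group $\langle x,y\mid x^2=y^3\rangle$, the elements $a=x^{2i+1}$ and $b=y^{3i+1}$ satisfy $a^6b^{-6}=x^2=y^3$. Hence $x$ and $y$ are words in $a$ and $b$, and the relations $x=\bar x$ and $y=\bar y$ are consequences of those of $P_i$. Adding them to $P_i$ gives the same presentation as adding the last two relations of $P_i$ to $P_0$. Therefore
\[N_i\#2(S^2\times S^{n-2})\cong N_0\#2(S^2\times S^{n-2}).\]

Since $n\geq5$, the manifold $N_i$ has the same Postnikov $2$--type as $W(P_i)\simeq Y_i$. Two $2$--complexes with the same $2$--type are homotopy equivalent. Indeed, an equivalence of $2$--types lifts to a map between the complexes, and this map induces isomorphisms on $\pi_1$ and on the homology of the universal covers. By Theorem~\ref{thm:HJ}, the $N_i$ have infinitely many $2$--types. By Corollary~\ref{cor:finite}, their regular genus is unbounded.
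\end{proof}

\section{Connected sums in dimension four}
\label{sec:four}

\begin{theorem}\label{thm:four}
There are smooth $4$--manifolds $M_j$, of unbounded regular genus, such that the manifolds $M_j\#\CP^2$ are all diffeomorphic.
\end{theorem}

Corollary~\ref{cor:finite} says nothing about $\pi_2$ when $n=4$, so we need a different invariant. We use a numerical form of Teichner's secondary invariant of spin $4$--manifolds, which lives in $H_3(\pi_1;\Z/2)$ \cite{Te}. That such invariants are lost after connected sums with projective planes is known from Kreck's stable classification; see \cite{KPT}. We will not need these general results.

Let $Y$ be a closed spin $4$--manifold and $u=(u_1,u_2,u_3)$ a triple of classes in $H^1(Y;\Z)$, viewed as a map $Y\to T^3$. The preimage of a regular value is a normally framed $1$--manifold, so it inherits a spin structure. Its class
\[s(Y,u)\in\Omega_1^{\mathrm{spin}}=\Z/2\]
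depends only on the spin bordism class of $Y\to T^3$.

\begin{definition}
The \emph{depth} of a connected spin $4$--manifold $Y$ is the least degree of a connected finite cover $Y'$, with the induced spin structure, such that $s(Y',u)\neq0$ for some $u$. It is infinite if there is no such cover.
\end{definition}

\begin{lemma}\label{lem:depth}
The depth takes finitely many values on spin $4$--manifolds of regular genus at most $\rho$.
\end{lemma}
\begin{proof}
Let $f\colon Y\to Z$ be given by Proposition~\ref{prop:quotient}. A finite cover $Z'\to Z$ together with a map $u\colon Z'\to T^3$ defines a homomorphism $\Omega_4^{\mathrm{spin}}(Z)\to\Z/2$: pull back the cover and evaluate $s$. Since $f$ is an isomorphism on $\pi_1$, every connected finite cover of $Y$ and every triple of classes on it come from such a pair $(Z',u)$. So the depth of $Y$ is determined by $Z$ and by the class of $(Y,f)$ in $\Omega_4^{\mathrm{spin}}(Z)\otimes\Z/2$. This group is finite because $Z$ is a finite complex, and there are finitely many $Z$.
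\end{proof}

\subsection{The manifolds}
For $k=1,2,3$, let $A_k$ be the free group on $a_k,c_k$. Define $\theta_k\colon A_k\to\Z$ by $\theta_k(a_k)=1$ and $\theta_k(c_k)=0$, and set
\[\Lambda=\ker\big(\theta_1+\theta_2+\theta_3\colon A_1\times A_2\times A_3\to\Z\big).\]
This is the Stallings--Bieri group. It is finitely presented, although its third homology is not finitely generated \cite{St,Bi}. Let $\varphi$ be the automorphism of $\Lambda$ given by conjugation by $a_1$. Define $\lambda_0\colon\Z^3\to\Lambda$ by sending the standard generators $e_k$ to $c_k$, and set $\lambda_j=\varphi^j\circ\lambda_0$.

Fix a finite presentation $P$ of $\Lambda$, and let $D$ be the spin $4$--manifold $N(P)$ of Section~\ref{sec:high}. It bounds the spin manifold $W(P)$, and both have fundamental group $\Lambda$. Give $T^3\times S^1$ a product spin structure which is the non-bounding one on the last factor, and set
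\[V=D\,\#\,(T^3\times S^1)\,\#\,(T^3\times S^1).\]
For $j\geq1$, let $\psi_j\colon\pi_1(V)\to\Lambda$ be the identity on $\pi_1(D)$, be given by $\lambda_0$ and $\lambda_j$ on the two copies of $T^3$, and be trivial on the two factors $S^1$. Its kernel is normally generated by eight elements:
\begin{itemize}
\item the two circles $\{*\}\times S^1$,
\item the six elements $e\,\psi_j(e)^{-1}$, where $e$ is a standard generator of one of the copies of $T^3$ and $\psi_j(e)$ is viewed in $\pi_1(D)$.
\end{itemize}
We define $M_j$ by surgery on eight disjoint circles representing these elements, with the spin framings. Then $\psi_j$ identifies $\pi_1(M_j)$ with $\Lambda$, and $M_j$ is spin bordant to $(V,\psi_j)$ over $B\Lambda$.

\begin{lemma}\label{lem:same}
For every $j$, we have $M_j\#\CP^2\cong D\#\CP^2\#6(S^2\times S^2)$.
\end{lemma}
\begin{proof}
In a $4$--manifold with a $\CP^2$ summand, the result of surgery on a link of circles does not depend on the framings. Indeed, sweep one component once over the sphere $\CP^1$. After a perturbation, this is an isotopy of the link to itself. The track of the component is a torus on which $w_2$ is non-zero, so its framing comes back changed.

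We may thus use the product framings on the two circles $\{*\}\times S^1$. Each $T^3\times S^1$ then becomes $\partial(T^3_\circ\times D^2)$, where $T^3_\circ$ is $T^3$ with an open ball removed. Now $T^3_\circ$ has a handle decomposition with one $0$--handle, three $1$--handles and three $2$--handles. So $\partial(T^3_\circ\times D^2)$ is obtained from $\#3(S^1\times S^3)$ by surgery on three circles representing the commutators of the generators. Consequently $M_j\#\CP^2$ is obtained from $D\#\CP^2\#6(S^1\times S^3)$ by surgery on twelve circles: six commutators $[e,e']$ and the six elements $e\,\psi_j(e)^{-1}$.

We perform the last six surgeries first. After an isotopy, each of these circles meets the sphere $\{*\}\times S^3$ of its own summand once and misses the five other spheres. These surgeries therefore cancel the six summands. They leave $D\#\CP^2$, where $e$ has become $\psi_j(e)$. The six remaining circles represent $[\psi_j(e),\psi_j(e')]=1$, so they form an unlink in a ball. Choosing their framings again, we get the result.
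\end{proof}

\subsection{Their depth}
Let $x_j\in H_3(\Lambda;\Z/2)$ be the image of the fundamental class of $T^3$ under $\lambda_j$. Let $\Lambda'\subset\Lambda$ be a subgroup of finite index, $M_j'$ the corresponding cover of $M_j$, and $\tr$ the transfer from $\Lambda$ to $\Lambda'$. For $u_1,u_2,u_3\in H^1(\Lambda';\Z)$, we claim that
\begin{equation}\label{eq:s}
s(M_j',u)=\big\langle u_1u_2u_3,\ \tr(x_0)+\tr(x_j)\big\rangle\in\Z/2 .
\end{equation}
Indeed, $M_j'$ is spin bordant over $B\Lambda'$ to the disjoint union of the induced covers of $D$ and of the two copies of $T^3\times S^1$. The cover of $D$ bounds over $B\Lambda'$. Each of the other two has the form $\widetilde T\times S^1$, and $u$ factors through $\widetilde T$. The preimage of a regular value is then a union of non-bounding circles, whose number is the degree of $\widetilde T\to T^3$ modulo $2$. This proves \eqref{eq:s}.

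\begin{lemma}\label{lem:finite}
For every $j\geq1$, the depth of $M_j$ is finite.
\end{lemma}
\begin{proof}
Choose $m>j$ and let $A_k'$ be the kernel of $\theta_k$ modulo $m$. It is free on $a_k^m$ and the elements $a_k^ic_ka_k^{-i}$, for $0\leq i<m$. Let $u_k\colon A_k'\to\Z$ take the value $1$ on $c_k$ and $0$ on the other basis elements. For $w\in A_k$, the value $u_k(wc_kw^{-1})$ is $1$ if $m$ divides $\theta_k(w)$, and $0$ otherwise.

Set $\Lambda'=\Lambda\cap(A_1'\times A_2'\times A_3')$. This subgroup is normal, and $(\theta_1,\theta_2,\theta_3)$ identifies $\Lambda/\Lambda'$ with the group of triples $(p,q,r)\in(\Z/m)^3$ with zero sum. The image of each $\lambda_i$ lies in $\Lambda'$. So the induced cover of $T^3$ consists of one copy of $T^3$ for each coset $g\Lambda'$, mapped by $g\lambda_ig^{-1}$. On the copy indexed by $(p,q,r)$, the map $u$ has degree $1$ if $(p+i,q,r)=0$, and degree $0$ otherwise. As $p+q+r=0$, this happens for exactly one copy when $i=0$, and for none when $i=j$. By \eqref{eq:s}, we get $s(M_j',u)=1$.
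\end{proof}

\begin{lemma}\label{lem:large}
The depth of $M_{m!}$ tends to infinity with $m$.
\end{lemma}
\begin{proof}
Fix $d$. The group $\Lambda$ has finitely many subgroups $\Lambda'$ of index at most $d$, and each $H^1(\Lambda';\Z/2)$ is finite. So some power $\varphi^\ell$, with $\ell\geq1$, preserves all these subgroups and acts trivially on all these cohomology groups. If $\ell$ divides $j$, then $\tr(x_j)=\varphi^j_*\tr(x_0)$, and $\varphi^j$ fixes $u_1u_2u_3$ modulo $2$. The two terms in \eqref{eq:s} cancel, so the depth of $M_j$ exceeds $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemmas~\ref{lem:finite} and~\ref{lem:large}, the depths of the $M_{m!}$ are finite and tend to infinity. By Lemma~\ref{lem:depth}, so does $\G(M_{m!})$. Lemma~\ref{lem:same} concludes.
\end{proof}

\section{Gems from trisections}
\label{sec:trisections}

Example~\ref{ex:spun} shows that a trisection cannot always be turned into a gem of comparable genus. We show here that the genus is controlled when two of the three pieces are balls. Say that a link $L\subset S^3$ has \emph{exterior of genus at most $g$} if its exterior has a Heegaard splitting of genus $g$ with all the boundary tori on the same side.

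\begin{theorem}\label{thm:upper}
For each $g$ there is a constant $C(g)$ with the following property. Suppose that a $4$--manifold $M$ is obtained from $B^4$ by attaching $2$--handles along a link whose exterior has genus at most $g$, followed by a $4$--handle. Then $\G(M)\leq C(g)$.
\end{theorem}

\begin{remark}
Casali and Cristofori bound the regular genus in terms of a planar diagram of the link \cite{CC2}. Their gems, like ours, have two consecutive colours for the two ends of the handle decomposition. The bound above does not involve a planar diagram, which is what we need in Section~\ref{sec:family}.
\end{remark}

We will use the following extension result \cite[Theorem~3.1]{IKN}. A colouring of the vertices of a simplicial complex is \emph{proper} if the two ends of each edge have different colours.

\begin{theorem}[Izmestiev--Klee--Novik]\label{thm:IKN}
Let $A$ be a subcomplex of a finite simplicial complex of dimension $d$. Any proper colouring of $A$ with at most $d+1$ colours extends to a proper colouring, with $d+1$ colours, of some subdivision which leaves $A$ unchanged.
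\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $L$ be the link and $l\leq g$ its number of components. By assumption there is a genus--$g$ Heegaard splitting $S^3=H\cup_\Sigma H_0$ with the following property: $H_0$ is a boundary connected sum of $g$ solid tori, and $L$ consists of the cores of $l$ of them. Let $X$ be the union of $H_0\times[0,1]$ and the $2$--handles. Add one half of $H\times[0,1]$ to the $0$--handle and the other half to the $4$--handle. As in \cite{GK}, this gives a trisection
\[M=P_0\cup P_1\cup X,\qquad P_0\cap P_1=H,\qquad P_0\cap X=H_0,\qquad P_1\cap X=H_1,\]
with central surface $\Sigma$, where $P_0$ and $P_1$ are balls and $H_1$ is the result of surgery on $L\subset H_0$. Twists along meridian disks of $H_0$ change the framings of $L$ arbitrarily. So the triple $(X,H_0,H_1)$ depends only on $g$ and $l$, up to PL homeomorphism. All the remaining information is in the way $H$ is glued to $\Sigma$.

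We first decompose $X$, in a way that depends only on $g$ and $l$. Triangulate it so that $H_0$ and $H_1$ are subcomplexes. Apply Theorem~\ref{thm:IKN} successively to $\Sigma$, to $H_0$ and $H_1$, and to $X$. We obtain a subdivision with a proper colouring by $\{0,\dots,4\}$ in which $\Sigma$ uses only $2,3,4$, the handlebody $H_0$ does not use $0$, and $H_1$ does not use $1$. Give the dual cell of each vertex of $X$ the colour of this vertex. Give $P_0$ the colour $0$ and $P_1$ the colour $1$.

This decomposition of $M$ has the local model of a ball decomposition. Its strata are $P_0$, $P_1$, $H$, and the dual cells of simplices taken in $X$, in $H_0$, in $H_1$ or in $\Sigma$. All of them are balls, except $H$.

We now cut $H$. Choose disjoint disks $D_1,\dots,D_g$ which cut $H$ into a ball. The dual cells of colour $3$ meet $\Sigma$ in disjoint disks. Isotope the curves $\partial D_i$ off these disks, and make them transverse to the arcs between the cells of colours $2$ and $4$. Each curve is essential, so it is not contained in one cell. It is therefore divided into arcs, coloured alternately $2$ and $4$.

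Take thin neighborhoods $Q_i=D_i\times[-1,1]^2$ of the disks in $P_0\cup P_1$. Choose them so that $Q_i\cap P_0$ and $Q_i\cap P_1$ correspond to the lower and upper halves of the square, and $Q_i\cap X=\partial D_i\times[-1,1]^2$ is coloured according to the first factor. They miss the existing cells of colour $3$. Remove the $Q_i$ from $P_0$ and $P_1$, and give them the colour $3$. The local model is preserved, and we check that all the strata are now balls.
\begin{itemize}
\item The new strata are products $\alpha\times\beta$ in $Q_i$. The factor $\alpha$ is $D_i$, one of the coloured arcs of $\partial D_i$, or an endpoint of such an arc. The factor $\beta$ is the square, the lower or upper half of its boundary, or an endpoint of these halves.
\item Among the old strata, those involving both colours $0$ and $1$ are $H$, and disks, arcs and points in $\Sigma$. The handlebody is cut along the $D_i$, the disks along properly embedded arcs, and the arcs at points. The pieces are balls.
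\item An old stratum involving exactly one of the colours $0$ and $1$ loses a regular neighborhood of a subpolyhedron of its boundary. It remains a ball.
\item The other strata are unchanged.
\end{itemize}

By Lemma~\ref{lem:dual} we obtain a gem of $M$, whose edges in $K$ correspond to the $3$--dimensional strata. The pairs of non-consecutive colours are $02$, $03$, $13$, $14$ and $24$. Each $Q_i$ creates exactly one stratum of type $03$ and one of type $13$. It may create many strata of types $23$ and $34$, but these pairs are consecutive. Hence the number $e$ of Lemma~\ref{lem:count} depends only on $g$ and $l$. As $\chi(M)=l+2$ and $l\leq g$, that lemma bounds the genus of the gem in terms of $g$.
\end{proof}

\section{An infinite family}
\label{sec:family}

\begin{theorem}\label{thm:family}
There are infinitely many simply connected $4$--manifolds, pairwise homeomorphic but not PL homeomorphic, with the same regular genus.
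\end{theorem}

Let $E$ be the complement of an open tubular neighborhood of a regular fiber in an elliptic $K3$ surface. It is obtained from $T^2\times D^2$ by attaching $24$ handles of index $2$ along vanishing cycles, two of which cancel the $1$--handles \cite[Section~8.2]{GS}. So $E$ is obtained from $B^4$ by attaching $23$ handles of index $2$.

Identify $\partial E$ with $T^3=\R^3/\Z^3$, with coordinates $(p,q,r)$, so that the fibers are the tori on which $p$ is constant. Set
\[\iota(p,q,r)=(-p,q,r),\qquad\tau(p,q,r)=(p+r,q,r).\]
For $k\geq1$, let $E_k$ be the twisted fiber sum $E\cup_{\tau^k\circ\iota}E$. It is simply connected, with $b_2=46$ and signature $-32$.

\begin{lemma}\label{lem:bounded}
The regular genus of $E_k$ is bounded independently of $k$.
\end{lemma}
\begin{proof}
Let $L'\subset T^3$ be the link of belt circles of the $2$--handles of $E$, and set $L''=\iota(L')$. Turned upside down, the second copy of $E$ consists of $2$--handles attached along $\tau^k(L'')$ and a $4$--handle. So $E_k$ has a handle decomposition as in Theorem~\ref{thm:upper}. Once $L'$ and $\tau^k(L'')$ are made disjoint, the exterior of its attaching link in $S^3$ is the exterior of $L'\cup\tau^k(L'')$ in $T^3$.

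Replace $\tau$ by an isotopic twist $(p,q,r)\mapsto(p+\beta(r),q,r)$ supported in the slab $0\leq r\leq\varepsilon$. Isotope $L'$ and $L''$ so that they are disjoint and meet the slab in segments along which $p$ and $q$ are constant, with $\frac12<q<1$ for $L'$ and $0<q<\frac12$ for $L''$. Then $\tau^k(L'')$ misses $L'$ for all $k$.

For small $\eta$, the conditions $|q|\leq\eta$ and $|q-\frac12|\leq\eta$ define two solid tori in the slab which miss all these links. Their complement has a diffeomorphism which equals $\tau^k$ on the part $\eta\leq q\leq\frac12-\eta$ of the slab and is the identity elsewhere. It sends $L'\cup L''$ to $L'\cup\tau^k(L'')$. The link exteriors are therefore all obtained by Dehn filling two boundary components of one compact $3$--manifold. Choose a Heegaard splitting of this manifold, of some genus $g$, with all its boundary on one side. It induces such a splitting of every filling. Theorem~\ref{thm:upper} gives $\G(E_k)\leq C(g)$.
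\end{proof}

We distinguish the $E_k$ by their Seiberg--Witten invariants, viewed as elements of the group ring of $H_2$. We use the gluing formula along $3$--tori \cite{MMS,Ta}, in the form given in \cite[Lecture~2]{FS}.

\begin{theorem}[Morgan--Mrowka--Szab\'o, Taubes]\label{thm:gluing}
Let $Y=Y_1\cup Y_2$ be a smooth $4$--manifold with $b^+>1$, split along a $3$--torus such that $H^2(Y;\R)\to H^2(T^3;\R)$ is non-zero. Then the Seiberg--Witten invariant of $Y$ is the product of the images of the relative invariants of $Y_1$ and $Y_2$. The relative invariant of $E$ is $\pm(t-t^{-1})$, where $t$ corresponds to the class of a fiber.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Since $E$ is simply connected, every curve in $T^3$ bounds on both sides in $E_k$. This gives a closed surface whose intersection number with any torus in $T^3$ is that of the curve. Hence $H_2(T^3;\Z)$ injects into the free abelian group $H_2(E_k;\Z)$, and Theorem~\ref{thm:gluing} applies.

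The fibers of the two copies of $E$ have classes $F_1$ and $F_2=F_1+kR$, where $R$ is the class of a suitably oriented torus on which $r$ is constant. These two classes are independent. So $E_k$ has exactly four basic classes, dual to $\pm F_1\pm F_2$. One of them, dual to $F_2-F_1=kR$, is non-zero and divisible by $k$. A given manifold has finitely many basic classes, so it can be diffeomorphic to $E_k$ for only finitely many $k$.

Thus the $E_k$ represent infinitely many smooth manifolds, and therefore infinitely many PL manifolds, since the two classifications agree in dimension $4$. Their intersection forms are indefinite with the same rank and signature. By Freedman's theorem, they fall into at most two homeomorphism types. By Lemma~\ref{lem:bounded}, their regular genus takes finitely many values. Infinitely many of the distinct PL manifolds among them share both the homeomorphism type and the regular genus.
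\end{proof}

\end{document}
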